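# Parameter rigidity of solvable actions: a linear criterion, and rigid actions of every simply connected solvable Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maruhashi proved that a locally free action of a simply connected nilpotent Lie group is parameter rigid if its first leafwise cohomology consists of constant classes. We extend this criterion, with a single coefficient module, to all split solvable groups and to weakly mixing actions of all solvable groups. We then prove that every simply connected solvable Lie group has a parameter rigid action on a closed manifold. For nilpotent groups the action can be chosen free and minimal.

## 1. Introduction

Throughout, $S$ is a nontrivial connected, simply connected solvable Lie group, and $\rho_0(x,g)=xg$ is a smooth locally free action of $S$ on a closed connected manifold $M$, with orbit foliation $\mathcal F$.

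An action $\rho$ of $S$ with the same orbit foliation is *parameter equivalent* to $\rho_0$ if
$$F(xg)=\rho(F(x),\Phi(g))$$
for an automorphism $\Phi$ of $S$ and a diffeomorphism $F$ that is homotopic to the identity through smooth maps preserving each leaf. The action $\rho_0$ is *parameter rigid* if this holds for every such $\rho$. It is *locally parameter rigid* if this holds whenever the generating vector fields of $\rho$ are sufficiently $C^\infty$-close to those of $\rho_0$.

For a finite-dimensional real $\mathfrak s$-module $V$, the leafwise cohomology is $H^*(\mathcal F;V)=H^*(\mathfrak s;C^\infty(M)\otimes V)$. It contains $H^*(\mathfrak s;V)$ (see §2). Put
$$\mathfrak k_0=\mathfrak s,\qquad \mathfrak k_1=[\mathfrak s,\mathfrak s],\qquad \mathfrak k_{i+1}=[\mathfrak k_1,\mathfrak k_i]\ \ (i\ge1),\qquad \operatorname{Gr}\mathfrak s=\bigoplus_{i\ge0}\mathfrak k_i/\mathfrak k_{i+1},$$
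with the adjoint action. We study the condition
$$H^1(\mathcal F;\operatorname{Gr}\mathfrak s)=H^1(\mathfrak s;\operatorname{Gr}\mathfrak s).\tag{H}$$
For nilpotent $S$, it is equivalent to $H^1(\mathcal F)=H^1(\mathfrak s)$, that is, to $\mathbb R$-valued cocycle rigidity.

We call $S$ *split* if every $\operatorname{ad}X$ has only real eigenvalues. The *roots* of $\mathfrak s$ are the weights of its complexified adjoint representation.

### Previous results

**Criteria.** For nilpotent groups, Maruhashi [M1] proved that (H) implies parameter rigidity, and proved the converse when there is a dense orbit. He later removed that assumption (see [M2, Theorem 1] and [M3]).

For solvable groups, his sufficient condition [M2] requires (H) for the twisted action $\operatorname{ad}\circ\varphi$ for *every* surjective homomorphism $\varphi:\mathfrak s\to\mathfrak s/\mathfrak k_1$. One may replace $\mathfrak k_1$ here by a larger nilpotent ideal. This is an uncountable family of conditions, and he suggested that finitely many should usually suffice. He reduced the family in three cases:

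* nonunimodular groups whose nilradical has codimension one, acting on orientable manifolds [M2];
* certain diagonal semidirect products $\mathbb R^n\rtimes\mathbb R^k$ [M2];
* Iwasawa groups $AN$, using the theorems of Pansu and Kleiner–Leeb [M3, Proposition 13].

Partial converses are in [M3]. For split unimodular groups, the bounded height theorem of the recent preprint [OA], combined with [M2], restricts the twists to a finite group.

**Examples.** Apart from transitive actions, which require a lattice, parameter rigid actions were known for particular families. These include abelian groups (e.g. [KS1, R, W]), Heisenberg groups [dS], nilpotent groups with a graded rational structure [M1], certain unipotent subgroups of semisimple groups [R, M1], certain groups $\mathbb R^n\rtimes\mathbb R$ [MM, M2], and many higher rank groups $AN$ [M3]. I know of no earlier existence theorem covering all nilpotent groups.

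### New results

An invariant probability measure $\mu$ is *weakly mixing* if every finite-dimensional $S$-invariant subspace of $L^2(\mu)$ consists of constants.

**Theorem A.** *Assume* (H). *Then $\rho_0$ is locally parameter rigid. It is parameter rigid if either*

* (a) *$S$ is split, or*
* (b) *$\rho_0$ has a weakly mixing invariant probability measure.*

Thus no twists are needed, and $S$ need not be unimodular. Case (a) contains the nilpotent sufficiency theorem and the diagonal and Iwasawa cases above. In §4 we show that (H) alone does not imply parameter rigidity.

The full nilpotent equivalence extends as follows.

**Theorem B.** *Let $S$ be split with nontrivial center. Suppose that $[\mathfrak s,\mathfrak s]$ is abelian, or that every root is the weight of a one-dimensional ideal (as holds for nilpotent groups). Then parameter rigidity, local parameter rigidity and* (H) *are equivalent.*

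The next two theorems settle the existence problem.

**Theorem C.** *Every simply connected solvable Lie group $S$ has a parameter rigid locally free action on a closed manifold.*

*More precisely, unless $S$ is $\mathbb R$ or the $ax+b$ group, there is a homomorphism $S\to\mathrm{SL}(m,\mathbb R)$ with discrete kernel such that, for every cocompact lattice $\Gamma$, the action on $\Gamma\backslash\mathrm{SL}(m,\mathbb R)$ satisfies* (H) *and is parameter rigid.*

**Theorem D.** *Every simply connected nilpotent Lie group $N$ has a free, minimal, uniquely ergodic, parameter rigid action by translations on a compact nilmanifold, with $H^p(\mathcal F)=H^p(\mathfrak n)$ for all $p$.*

Theorem D needs neither a rational structure nor a grading on $\mathfrak n$.

## 2. Preliminaries

Since $S$ is amenable, there is an invariant probability measure $\mu$ on $M$. Let $E\subset C^\infty(M)$ be the space of functions of mean zero. Then $C^\infty(M)=\mathbb R\oplus E$ as $\mathfrak s$-modules, so
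$$H^*(\mathcal F;V)=H^*(\mathfrak s;V)\oplus H^*(\mathfrak s;E\otimes V).$$
Call $V$ *good* if $H^1(\mathcal F;V)=H^1(\mathfrak s;V)$, or equivalently if $H^1(\mathfrak s;E\otimes V)=0$. This does not depend on $\mu$. Direct summands and extensions of good modules are good.

A *cocycle* is a smooth map $b:M\times S\to S$ with $b(x,gg')=b(x,g)b(xg,g')$. Differentiation at $g=1$ identifies cocycles with *flat forms*. These are the linear maps $\omega:\mathfrak s\to C^\infty(M;\mathfrak s)$ satisfying
$$X\omega(Y)-Y\omega(X)-\omega([X,Y])+[\omega(X),\omega(Y)]=0.\tag{1}$$
A smooth map $P:M\to S$ gives the *cohomologous* cocycle
$$b^P(x,g)=P(x)^{-1}b(x,g)P(xg),\qquad \omega^P(X)=\operatorname{Ad}(P^{-1})\omega(X)+P^{-1}XP.$$

All groups carry left invariant Riemannian metrics. We use two standard facts; see [A], [M2, §2.2] and [M3, §2.3].

* **(F1)** Actions $\rho$ with orbit foliation $\mathcal F$ correspond to flat forms that are invertible at every point, and $\rho_0$ corresponds to $\mathrm{id}$. The cocycle $a$ of $\rho$ satisfies $xg=\rho(x,a(x,g))$. The maps $a(x,\cdot):S\to S$ are bi-Lipschitz diffeomorphisms, uniformly in $x$.
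* **(F2)** The action $\rho$ is parameter equivalent to $\rho_0$ if and only if $a$ is cohomologous to a constant cocycle. The constant cocycle is then an automorphism of $S$.

By (F1) and compactness, if $b$ is cohomologous to $a$, then the maps $b(x,\cdot)$ are quasi-isometries of $S$ with uniform constants.

Let $K_i$ be the closed connected normal subgroup with Lie algebra $\mathfrak k_i$. It is simply connected, and nilpotent for $i\ge1$.

The following is the induction step of [M1, M2], in the form we need. Fix $i$, and let $\omega$ be a flat form that is constant modulo $\mathfrak k_i$. Let $\bar\omega$ be its reduction modulo $\mathfrak k_{i+1}$, and put
$$V=\mathfrak k_i/\mathfrak k_{i+1},\qquad \xi=\int\bar\omega\,d\mu,\qquad \alpha=\bar\omega-\xi .$$

**Lemma 1.**

1. *The map $\xi:\mathfrak s\to\mathfrak s/\mathfrak k_{i+1}$ is a homomorphism. If $V_\xi$ denotes $V$ with $X$ acting by $[\xi X,\cdot\,]$, then $\alpha\in Z^1(\mathfrak s;E\otimes V_\xi)$.*
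2. *The map $\xi$ induces a module homomorphism $L:V\to V_\xi$.*
3. *Suppose $\alpha(X)=Xh+[\xi X,h]$ with $h\in E\otimes V$. Let $\tilde h:M\to\mathfrak k_i$ be the lift of $h$ by a fixed linear section, and put $P=\exp(-\tilde h)$. Then $\omega^P$ reduces to $\xi$ modulo $\mathfrak k_{i+1}$.*

*Proof.* The form $\alpha$ takes values in the abelian ideal $V$ of $\mathfrak s/\mathfrak k_{i+1}$. So (1) becomes
$$X\alpha(Y)-Y\alpha(X)-\alpha([X,Y])+[\xi X,\alpha(Y)]-[\xi Y,\alpha(X)]=\xi[X,Y]-[\xi X,\xi Y].$$
The left side has mean zero and the right side is constant. Hence both vanish, which proves part 1.

A homomorphism $\mathfrak s\to\mathfrak s/\mathfrak k_{i+1}$ maps $\mathfrak k_i$ into $V$ and kills $\mathfrak k_{i+1}$. This proves part 2.

For part 3, the reduction of $\omega^P(X)$ is $\bar\omega(X)-[\xi X,h]-Xh=\xi X$. ∎

If $L$ is invertible and $V$ is good, then $V_\xi\cong V$ is good, so the function $h$ in part 3 exists. The main point of Theorem A is therefore the invertibility of $L$.

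## 3. Proof of Theorem A

### Local rigidity

Let $\omega_\nu\to\mathrm{id}$ be a sequence of flat forms. We show by induction on $i$ that, for large $\nu$, they can be replaced by cohomologous forms that are constant modulo $\mathfrak k_i$ and still tend to $\mathrm{id}$. For $i=0$ there is nothing to prove.

In the induction step, $L_\nu\to\mathrm{id}$ and $\alpha_\nu\to0$. Hence $L_\nu$ is eventually invertible, and $L_\nu^{-1}\alpha_\nu\to0$ in $Z^1(\mathfrak s;E\otimes V)$. By (H), the map
$$d:E\otimes V\to Z^1(\mathfrak s;E\otimes V)$$
is a continuous surjection of Fréchet spaces, so it is open. Choose $h_\nu\to0$ with $dh_\nu=L_\nu^{-1}\alpha_\nu$. Lemma 1(3), applied to $L_\nu h_\nu$, completes the step.

Since $\mathfrak k_i=0$ for large $i$, (F2) gives local parameter rigidity.

### Global rigidity

Choose $\mu$ ergodic in case (a), and weakly mixing in case (b). We use two theorems about a simply connected nilpotent Lie group $K$.

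* (Guichardet [Gu, Théorème 7].) In a unitary representation of $K$ without nonzero invariant vectors, every continuous 1-cocycle is a limit of coboundaries, uniformly on compact sets.
* (Guivarc'h [Gv].) For some $Q$, balls of radius $R\ge1$ in $K$ have volume comparable to $R^Q$.

The use of reduced cohomology to study quasi-isometries goes back to Shalom [Sh], and also appears in [OA].

**Proposition 2.** *Assume* (a) *or* (b), *and let $i\ge1$. Let $b$ be cohomologous to the cocycle of an action with orbit foliation $\mathcal F$. Suppose that $b(x,g)K_i=\Phi(gK_i)$ for an automorphism $\Phi$ of $S/K_i$. Then the map $L$ associated with $b$ in Lemma 1 is invertible.*

*Proof.* Write $K=K_i$ and $\mathfrak k=\mathfrak k_i$, and identify $K/K_{i+1}$ with $V$. Let $|n|=d_K(1,n)$ be the intrinsic length in $K$. For $n\in K$ we have $b(x,n)\in K$. Let $c(x,n)\in V$ be its class. Then
$$c(x,nn')=c(x,n)+c(xn,n').$$
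Constants $C$ may change from line to line, and are independent of $x$.

*Step 1. For all $x\in M$ and $m\in K$ there is $n\in K$ with*
$$|n|\le C(|m|+1),\qquad d_K(b(x,n),m)\le C.\tag{2}$$

Choose $g\in S$ with $d_S(b(x,g),m)\le C$. Then $\Phi(gK)$ lies in a fixed compact set, and hence so does $gK$. Thus $g$ is at bounded distance from some $n\in K$, and $d_S(b(x,n),m)\le C$.

Apply this to each point of a chain $1=m_0,\dots,m_r=m$ in $K$ with steps of length at most $1$ and $r\le|m|+1$. We obtain points $1=n_0,\dots,n_r$ of $K$. Since $b(x,\cdot)$ is a quasi-isometry, $d_S(n_j,n_{j+1})\le C$. As $K$ is closed, a bound on $d_S$ between two points of $K$ gives a bound on $d_K$. So $n=n_r$ satisfies (2).

*Step 2. Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto the $K$-invariant functions, applied coordinatewise. Then*
$$\Pi c(\cdot,\exp Y)=\xi Y\qquad(Y\in\mathfrak k).\tag{3}$$

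The map $n\mapsto\Pi c(\cdot,n)$ is a homomorphism. Differentiating along one-parameter subgroups gives $\Pi c(\cdot,\exp Y)=A(\cdot)Y$, where $A(\cdot)Y=\Pi\bar\omega(Y)$. Thus $A\in L^2(\mu;\operatorname{Hom}(\mathfrak k,V))$ and $\int A\,d\mu=\xi|_{\mathfrak k}$. We must show that $A$ is constant.

Fix $g\in S$, and choose $g'\in S$ representing $\Phi(gK)$. Write $b(x,g)=u(x)g'$ with $u(x)\in K$, and let $\bar u(x)\in V$ be the class of $u(x)$. For $n\in K$ put $n'=gng^{-1}$. The cocycle identity for $n'g=gn$ gives
$$c(x,n')+\bar u(xn')=\bar u(x)+\operatorname{Ad}(g')\,c(xg,n).$$
Apply $\Pi$, which commutes with $S$ because $K$ is normal. The two terms involving $\bar u$ cancel, and we get
$$A(xg)=\operatorname{Ad}(g')^{-1}A(x)\operatorname{Ad}(g)\quad\text{for almost every }x.\tag{4}$$
So the matrix entries of $A$ span a finite-dimensional $S$-invariant subspace $W\subset L^2(\mu)$.

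In case (b), $W$ consists of constants. In case (a), every operator in $\operatorname{Ad}(S)$ has positive real eigenvalues. By (4), so does the action of $g$ on $W$. This action is also isometric, so it is trivial. By ergodicity, $W$ again consists of constants. This proves (3).

*Step 3. The map $L$ is onto.*

Suppose that a nonzero $\ell\in V^*$ kills $\xi(\mathfrak k)$, and put $f=\ell\circ c$. By (3), $n\mapsto f(\cdot,n)$ is a cocycle with values in $\ker\Pi$, which has no nonzero $K$-invariant vectors. For any $\delta>0$, Guichardet's theorem gives a coboundary $n\mapsto nv-v$ within $\delta$ of this cocycle on the unit ball. The cocycle identity then gives $\|f(\cdot,n)\|_2\le\delta(|n|+1)+2\|v\|_2$. Hence
$$\sup_{|n|\le R}\|f(\cdot,n)\|_2=o(R).$$

By compactness of $M$, the functions $f(x,\cdot)$ are uniformly Lipschitz on $K$. Fix $\varepsilon>0$. By the volume estimate, for large $R$ the ball of radius $R$ contains an $\varepsilon R$-net with at most $C_\varepsilon$ points. Bounding the maximum over the net by the sum, we obtain
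$$\int\sup_{|n|\le R}|f(x,n)|\,d\mu(x)\le C\varepsilon R+C_\varepsilon\,o(R).$$
Since $\varepsilon$ is arbitrary, the integral is $o(R)$.

On the other hand, choose $Y\in\mathfrak k$ whose class satisfies $\ell(Y)=1$, and apply (2) to $m=\exp tY$ with $t>0$. For every $x$ there is $n$ with $|n|\le C(t+1)$ and $f(x,n)\ge t-C$. So the integral grows at least linearly in $R$. This contradiction shows that $L$ is onto, hence invertible. ∎

Now let $a$ be the cocycle of any action with orbit foliation $\mathcal F$. We claim that, for each $i\ge1$, it is cohomologous to a cocycle whose reduction modulo $K_i$ is constant and induces an automorphism of $S/K_i$.

To start, apply Lemma 1 with $i=0$. Here $V_\xi=V$ is a trivial module, and it is good by (H). So $a$ is cohomologous to a cocycle $b$ whose reduction modulo $K_1$ is a homomorphism. Since $b(x,\cdot)$ has coarsely dense image, the induced linear endomorphism of the vector group $S/K_1$ is onto. This proves the claim for $i=1$.

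Suppose that the claim holds for $i$. By Proposition 2, $L$ is invertible. Thus $V_\xi$ is good, and $\xi$ induces an automorphism of $\mathfrak s/\mathfrak k_{i+1}$. Lemma 1(3) gives the claim for $i+1$.

Taking $i$ large and applying (F2) proves Theorem A. ∎

## 4. The converse, and sharpness

The proof of the converse follows the deformation method of [M1]; compare the necessary conditions in [M3].

**Lemma 3.** *Let $T$ be a simply connected split solvable group, let $\Phi,\Psi:S\to T$ be homomorphisms, and let $P:M\to T$ be continuous. Suppose that, at some point $x$,*
$$\Psi(g)=P(x)^{-1}\Phi(g)P(xg)\quad\text{for all }g.$$
*Then $P(xg)=P(x)$ for all $g$.*

*Proof.* Put $\Phi'=P(x)^{-1}\Phi P(x)$. The map $z(g)=\Phi'(g)^{-1}\Psi(g)=P(x)^{-1}P(xg)$ is bounded. The entries of $\operatorname{Ad}z(\exp tX)$ are linear combinations of functions $t^je^{rt}$ with $r$ real. Being bounded on $\mathbb R$, they are constant. Hence $\operatorname{Ad}\circ\Phi'=\operatorname{Ad}\circ\Psi$. So $z$ is central, and is therefore a homomorphism. Since $T$ has no nontrivial compact subgroup, $z=1$. ∎

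*Proof of Theorem B.* By Theorem A, it suffices to deduce (H) from local parameter rigidity.

First, every smooth invariant function $f$ is constant. By Tôgô's theorem [T], a Lie algebra with nonzero center and $[\mathfrak s,\mathfrak s]\ne\mathfrak s$ has an outer derivation $\delta$. The form $\exp(\varepsilon f\delta)$ is flat, and at each point $x$ its cocycle is an automorphism of $S$. For small $\varepsilon>0$ this cocycle equals $\Phi^P$ for an automorphism $\Phi$. Lemma 3 gives
$$\exp(\varepsilon f(x)\delta)=\operatorname{Ad}(P(x)^{-1})\,\Phi_*\quad\text{for all }x.$$
If $f$ were nonconstant, we would have $\exp(t\delta)\in\operatorname{Ad}(S)$ for all $t$ near $0$. Then $\delta$ would be inner, a contradiction.

Next, every abelian ideal $V$ is good. Let $\alpha\in Z^1(\mathfrak s;C^\infty(M)\otimes V)$. The form $\mathrm{id}+\varepsilon\alpha$ is flat, so for small $\varepsilon>0$ it equals $\Phi_*^P$ for some $\Phi$ and $P$. Apply Lemma 3 in $T=S/\exp V$. It shows that $P$ modulo $\exp V$ is invariant, hence constant. After conjugating $\Phi$, we may write $P=\exp h$ with $h:M\to V$. Then
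$$X+\varepsilon\alpha(X)=\Phi_*X+[\Phi_*X,h]+Xh .$$
In particular $\Phi_*X\equiv X$ modulo $V$, so $[\Phi_*X,h]=[X,h]$. Thus $\varepsilon\alpha-dh$ is constant, as required.

Applied to a central line, this shows that trivial modules are good. If $\mathfrak k_1$ is abelian, then $\operatorname{Gr}\mathfrak s=\mathfrak s/\mathfrak k_1\oplus\mathfrak k_1$ is good. In the other case, each composition factor of $\operatorname{Gr}\mathfrak s$ is isomorphic to a one-dimensional ideal, so $\operatorname{Gr}\mathfrak s$ is again good. ∎

**Example: (H) alone does not imply parameter rigidity.** As in [M2], we use a lattice automorphism that does not extend to the ambient group.

Let $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $e^{\pm r}$ and real eigenvectors $e_\pm$. Define a complex linear operator $D$ on $\mathbb C^2$ by
$$De_+=(r+\pi i/2)e_+,\qquad De_-=(-r+5\pi i/2)e_-.$$
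Then $e^D=iB$. Let $S=\mathbb C^2\rtimes_{e^{tD}}\mathbb R$ act on $M=\Gamma\backslash S$, where $\Gamma=\mathbb Z[i]^2\rtimes\mathbb Z$.

Here $\operatorname{Gr}\mathfrak s=\mathbb R\oplus\mathbb C^2$ and $H^1(\mathcal F;V)=H^1(\Gamma;V)$. For $V=\mathbb R$, both $H^1(\Gamma;V)$ and $H^1(\mathfrak s;V)$ have dimension one. For $V=\mathbb C^2$, the operators $e^D-1$ and $D$ are invertible. So the Hochschild–Serre sequences identify these two spaces with the commutants of $e^D$ and of $D$ in $\operatorname{End}_{\mathbb R}(\mathbb C^2)$. Each of these real operators has four distinct eigenvalues, so both spaces have dimension four. Thus (H) holds.

The matrix $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ satisfies $JBJ^{-1}=B^{-1}$. Hence $(z,t)\mapsto(J\bar z,-t)$ descends to a diffeomorphism of $M$. Conjugating $\rho_0$ by it gives an action whose flat form reduces to $-\mathrm{id}$ modulo $\mathfrak k_1$. If this form were cohomologous to an automorphism, averaging would show that the automorphism induces $-1$ on $\mathfrak s/\mathfrak k_1$. The set of nonzero roots $\{r\pm\pi i/2,\,-r\pm5\pi i/2\}$ would then be invariant under negation. It is not, so $\rho_0$ is not parameter rigid.

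## 5. Proof of Theorem C

Let $\mathfrak n\supset[\mathfrak s,\mathfrak s]$ be the nilradical. Its centralizer is a nilpotent ideal, and so lies in $\mathfrak n$. Hence if $\dim\mathfrak n=1$, then $S$ is $\mathbb R$ or the $ax+b$ group. For $\mathbb R$, take a Diophantine linear flow on a torus. For the $ax+b$ group, the action along the weak stable foliation of the suspension of the matrix $B$ above is parameter rigid by [MM].

From now on, $\dim\mathfrak n\ge2$.

### A representation with large centralizers

We use Ado's theorem in its usual strong form: a Lie algebra has a faithful finite-dimensional module on which its nilradical acts nilpotently.

**Lemma 4.** *There are a faithful finite-dimensional $\mathfrak s$-module $V$ and nonzero $X,Y\in\mathfrak n$ such that:*

* *$\mathfrak s$ acts with trace zero and $\mathfrak n$ acts nilpotently;*
* *the commutants of $X$ and of $Y$ together generate the associative algebra $\operatorname{End}V$.*

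*Proof.* We first find a module $U$ on which $\mathfrak n$ acts nilpotently, nonzero $X,Y\in\mathfrak n$, a vector $u\in U$ and $d\ge1$ with
$$Yu=0,\qquad X^du\ne0,\qquad X^{d+1}U=0.\tag{5}$$

Suppose that $\mathfrak s$ has an ideal $0\ne\mathfrak j\subsetneq\mathfrak n$. Take $0\neq Y\in\mathfrak j$ and $X\in\mathfrak n\setminus\mathfrak j$, and let $U$ be an Ado module of $\mathfrak s/\mathfrak j$. Then $Y$ acts as zero and $X$ as a nonzero nilpotent operator, which gives (5).

Otherwise $\mathfrak n$ is an irreducible $\mathfrak s$-module. It is then abelian, and two-dimensional by Lie's theorem. The nonzero abelian algebra $\mathfrak s/\mathfrak n$ acts on it faithfully and irreducibly. So any $H\notin\mathfrak n$ acts invertibly on $\mathfrak n$, and $\mathfrak s=\mathfrak n\rtimes\ker\operatorname{ad}H$. Thus $\mathfrak s$ acts affinely on the plane $\mathfrak n$, with $\mathfrak n$ acting by translations. Let $U$ be the space of affine functions on this plane. For a basis $X,Y$ of $\mathfrak n$, the coordinate function $u$ dual to $X$ satisfies (5) with $d=1$.

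Now let $U_0$ be an Ado module of $\mathfrak s$. Choose $j\ge1$ so that $p=jd$ satisfies $X^{p+1}U_0=0$, and put
$$V=(U_0\oplus U^{\otimes j})\oplus(U_0\oplus U^{\otimes j})^*.$$
The first assertion holds, and $X^{p+1}V=0$. The vector $v=u^{\otimes j}$ satisfies
$$Yv=0,\qquad X^pv=\frac{p!}{(d!)^j}(X^du)^{\otimes j}\ne0.$$
Since $V$ is self-dual, there is also $v^*\in V^*$ with $v^*Y=0$ and $v^*X^p\ne0$.

The vector $v$ generates a Jordan block of $X$ of maximal size, and such a block has an $X$-invariant complement. Therefore $v$ can be sent to any vector of $V$ by an operator commuting with $X$. The same holds for $v^*$ in $V^*$.

The rank one operator $v\otimes v^*$ commutes with $Y$, since both products are zero. Multiplying it on the left and right by operators commuting with $X$ gives every rank one operator. ∎

Put $k=12\dim V$ and $m=k\dim V$. Let $\mathfrak s$ act on the first factor of $V\otimes\mathbb R^k=\mathbb R^m$. This defines a homomorphism $S\to G=\mathrm{SL}(m,\mathbb R)$ with discrete kernel.

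*The centralizers of $X$ and $Y$ in $\mathfrak g$ generate $\mathfrak g$ as a Lie algebra.* Indeed, let $e_{ab}$ be the matrix units of $\operatorname{End}\mathbb R^k$. For $a\ne b$, the element $T\otimes e_{ab}$ lies in one of these centralizers whenever $T$ commutes with $X$ or with $Y$. For distinct $a,b,c$,
$$[T\otimes e_{ac},T'\otimes e_{cb}]=TT'\otimes e_{ab}.$$
By Lemma 4 we obtain all off-diagonal blocks, and these generate $\mathfrak g$.

Let $\Gamma\subset G$ be any cocompact lattice; such lattices exist by Borel's theorem. Then $S$ acts locally freely on $M=\Gamma\backslash G$. Let $\mu$ be the Haar probability measure, and write $(gf)(x)=f(xg)$.

### Two analytic inputs

**Decay of correlations.** Let $g\in G$ have singular values $a_1\ge\dots\ge a_m$. Oh's bound [Oh, Theorem 1.1], for $m\geq 3$ and the strongly orthogonal roots $e_i-e_{m+1-i}$, gives
$$|\langle gf,\psi\rangle|\le C\|f\|_{C^r}\|\psi\|_{C^r}\prod_{i\le m/2}(a_i/a_{m+1-i})^{-1/4}\qquad(f,\psi\in E)$$
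for some fixed $r$. We have weakened the exponent $-\frac12+\varepsilon$ to $-\frac14$, and passed from $\mathrm{SO}(m)$-finite vectors to smooth vectors by the usual summation over types.

For $g=e^Z$ with $Z\in\mathfrak n$, each singular value has multiplicity at least $k$, and the smallest is at most $1$. So the product is at most $\|e^Z\|^{-k/4}$. The finite logarithm series gives $1+\|Z\|\le C\|e^Z\|^{\dim V}$. By the choice of $k$,
$$|\langle e^Zf,\psi\rangle|\le C\|f\|_{C^r}\|\psi\|_{C^r}(1+\|Z\|)^{-3}\qquad(Z\in\mathfrak n).\tag{6}$$
In particular, every nontrivial one-parameter subgroup of $\exp\mathfrak n$ is mixing. Hence $\mu$ is weakly mixing for $S$.

**Regularity.** We use the following homogeneous case of a theorem of Katok and Spatzier [KS2, Theorem 2.1]. If $B_1,\dots,B_q$ generate the Lie algebra $\mathfrak g$, and $h\in L^2(M)$ has distributional derivatives $B_j^ph\in L^2(M)$ for all $j$ and $p$, then $h$ is smooth.

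### Vanishing of cohomology

**Proposition 5.** *We have $H^0(\mathfrak n;E)=H^1(\mathfrak n;E)=0$.*

The proof uses the higher rank trick of [KS1]. For unipotent actions, compare [R].

*Proof.* The statement about $H^0$ follows from mixing.

For $0\ne Z\in\mathfrak n$ and $f\in E$, estimate (6) defines distributions
$$I_Z^\pm f=\int_0^{\pm\infty}e^{tZ}f\,dt.$$
They satisfy $I_Z^\pm(Zf)=-f$. We claim that
$$I_Z^+f=I_Z^-f\quad\Longrightarrow\quad I_Z^+f\in L^2(M).\tag{7}$$
Indeed, put $\gamma(t)=\langle e^{tZ}f,f\rangle$. The hypothesis gives $\int_{\mathbb R}\gamma=0$. Hence
$$\Big\|\int_0^Te^{tZ}f\,dt\Big\|_2^2=\int_{-T}^T(T-|t|)\gamma(t)\,dt=-\int_{\mathbb R}\min(|t|,T)\,\gamma(t)\,dt.$$
By (6), this is bounded in $T$. Weak compactness in $L^2$ proves (7).

Let $\eta\in Z^1(\mathfrak n;E)$. Choose linearly independent $Z_1,Z_2\in\mathfrak n$ with $Z_1$ central in $\mathfrak n$, and put $h^\pm=-I_{Z_1}^\pm\eta(Z_1)$. For $Z\in\mathfrak n$, the cocycle equation says $Z\eta(Z_1)=Z_1\eta(Z)$. Therefore
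$$Zh^\pm=\eta(Z)\qquad(Z\in\mathfrak n).\tag{8}$$
In particular, $h^--h^+$ is invariant under $e^{sZ_2}$. For every smooth $\psi$, it follows that
$$\langle h^--h^+,\psi\rangle=\int_{\mathbb R}\langle e^{tZ_1+sZ_2}\eta(Z_1),\psi\rangle\,dt.$$
By (6), the right side tends to zero as $s\to\infty$. So $h^+=h^-=:h$. This distribution has mean zero, and lies in $L^2$ by (7).

Now let $Z\in\mathfrak n$ be any nonzero element. By (8),
$$\int_0^Te^{tZ}\eta(Z)\,dt=e^{TZ}h-h.$$
By mixing, $e^{TZ}h\to0$ weakly as $T\to\pm\infty$. Thus $I_Z^\pm\eta(Z)=-h$. If $B\in\mathfrak g$ commutes with $Z$, then for every $p$
$$I_Z^+\big(B^p\eta(Z)\big)=-B^ph=I_Z^-\big(B^p\eta(Z)\big).$$
By (7), $B^ph\in L^2$.

Take $Z=X$ and $Z=Y$. Their centralizers generate $\mathfrak g$, so $h$ is smooth by the regularity theorem. By (8), $\eta=dh$. ∎

The algebra $\mathfrak n$ acts nilpotently on $\operatorname{Gr}\mathfrak s$. Filtering this module with trivial quotients, Proposition 5 gives $H^p(\mathfrak n;E\otimes\operatorname{Gr}\mathfrak s)=0$ for $p=0,1$. The inflation–restriction sequence for the ideal $\mathfrak n$ then gives
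$$H^1(\mathfrak s;E\otimes\operatorname{Gr}\mathfrak s)=0.$$
This is (H). Since $\mu$ is weakly mixing, Theorem A(b) proves Theorem C. ∎

## 6. Proof of Theorem D

We embed $N$ in a block unipotent group, and show that a generic conjugate is Diophantine in every layer of a central series. Layerwise Diophantine conditions also occur in the work of Cygan and Richardson [CR].

**The embedding.** Let $\mathfrak n=\mathfrak n^1\supset\dots\supset\mathfrak n^s\supset\mathfrak n^{s+1}=0$ be the lower central series, with $\mathfrak n^s\neq0$. Let $I$ be the augmentation ideal of the enveloping algebra $U(\mathfrak n)$.

In a basis of $\mathfrak n$ adapted to this series, the Poincaré–Birkhoff–Witt monomials of weight at least $i$ form a basis of $I^i$; this is Birkhoff's construction [Bi]. Hence $\bigoplus_i I^i/I^{i+1}\cong U(\operatorname{gr}\mathfrak n)$, which has no zero divisors.

Let $\mathfrak n$ act by left multiplication on $V=(U(\mathfrak n)/I^{s+1})^{\oplus2}$. Split the filtration $I^iV$ as $V=V_0\oplus\dots\oplus V_s$. Each $V_i$ has dimension at least two. Put
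$$\mathfrak g_j=\bigoplus_{i=0}^{s-j}\operatorname{Hom}(V_i,V_{i+j}),\qquad \mathfrak g=\bigoplus_{j=1}^s\mathfrak g_j,\qquad G=1+\mathfrak g.$$
An element of $\mathfrak n^j\setminus\mathfrak n^{j+1}$ acts by an operator whose lowest degree term lies in $\mathfrak g_j$. Since there are no zero divisors, *every block of this term is injective*. In particular $N$ embeds in $G$. Let $\mathfrak q_j\subset\mathfrak g_j$ be the space of degree $j$ terms of elements of $\mathfrak n^j$.

Choose bases of the $V_i$, and let $\Gamma\subset G$ be the cocompact lattice of integer matrices. The group $H=\prod_i\mathrm{GL}(V_i)$ acts on $\mathfrak g_j$ by conjugation, and the blocks are pairwise nonisomorphic irreducible $H$-modules. Consequently:

$(*)$ The $H$-orbit of $w\in\mathfrak g_j$ spans the sum of the blocks in which $w$ has a nonzero component.

We let $N$ act on $M=\Gamma\backslash G$ through $lNl^{-1}$, for almost every $l$ in a fixed closed Euclidean ball $\Omega\subset H$.

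**Freeness.** Let $w\in\mathfrak g_j$ be a nonzero integer matrix. By $(*)$, the span of its orbit contains a rank one operator, and such an operator is not in $\mathfrak q_j$. So the algebraic condition $l^{-1}wl\in\mathfrak q_j$ defines a null set of $l$. Discard these countably many null sets.

Suppose that $1\ne n\in lNl^{-1}$ fixes $\Gamma x$. Then $xnx^{-1}-1$ is an integer matrix, and its lowest degree term equals that of $\log n$. This term is a nonzero integer element of some $l\mathfrak q_jl^{-1}$, which has been excluded. So the action is free.

**The Diophantine condition.** Choose $Z_j\in\mathfrak n^j\setminus\mathfrak n^{j+1}$, with lowest degree term $z_j$. For $\kappa\in\mathfrak g_j^*$ put
$$p_\kappa(l)=\det(l)\,\kappa(lz_jl^{-1}).$$
This is a polynomial in $l$ whose degree is bounded by some $D$ independent of $\kappa$. By $(*)$, the linear map $\kappa\mapsto p_\kappa$ is injective. Hence $\sup_\Omega|p_\kappa|\ge c\|\kappa\|$ for some $c>0$.

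The Remez inequality of [BG] gives, for nonzero polynomials $p$ of degree at most $D$,
$$\operatorname{vol}\{l\in\Omega:|p(l)|\le\varepsilon\sup_\Omega|p|\}\le C\varepsilon^{1/D}.$$
Take $\varepsilon=\|\kappa\|^{-\tau}$ with $\tau>D\dim\mathfrak g$, and apply the Borel–Cantelli lemma. For almost every $l$ there is $c_l>0$ with
$$|\kappa(lz_jl^{-1})|\ge c_l\|\kappa\|^{-\tau}\tag{9}$$
for all $j$ and all nonzero integral $\kappa\in\mathfrak g_j^*$. Fix such an $l$ for which the action is free.

**Cohomology.** Put $G^j=1+\bigoplus_{i\ge j}\mathfrak g_i$ and $M_j=\Gamma\backslash G/G^{j+1}$. Then $M_s=M$, and $M_0$ is a point. The map $M_j\to M_{j-1}$ is a principal bundle for the torus $T_j=\mathfrak g_j/\mathfrak g_j(\mathbb Z)$, whose action commutes with $G$. Let $E_j\subset C^\infty(M_j)$ consist of the functions with zero average on each fiber. As $\mathfrak n$-modules,
$$C^\infty(M)=\mathbb R\oplus E_1\oplus\dots\oplus E_s.$$

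Expand $f\in E_j$ in characters of $T_j$, as $f=\sum_{\kappa\ne0}f_\kappa$. Every $C^r$-norm of $f_\kappa$ decays faster than any power of $\|\kappa\|$. Moreover,
$$Z_jf_\kappa=2\pi i\,\kappa(lz_jl^{-1})f_\kappa.$$
By (9), $Z_j$ is bijective on $E_j$.

On the complex $\Lambda^*\mathfrak n^*\otimes E_j$, the Lie derivative along $Z_j$ is the sum of this invertible operator and a commuting nilpotent operator, namely the coadjoint action of $Z_j$. It is therefore an automorphism of the complex. By Cartan's formula it is also null-homotopic. Hence $H^*(\mathfrak n;E_j)=0$, and $H^*(\mathcal F)=H^*(\mathfrak n)$. Parameter rigidity follows from Theorem A, or from [M1].

Finally, every invariant probability measure vanishes on each $E_j=Z_jE_j$, and so equals the Haar measure. Every nonempty closed invariant set carries an invariant probability measure, since $N$ is amenable. As the Haar measure has full support, the action is minimal. ∎
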